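\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Raney densities and total positivity]{Raney densities and the total positivity of stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karlin asked to what order the transition density of the one-sided stable process of index $\alpha$, viewed as a kernel in time and space, is totally positive. The order is known to be infinite when $1/\alpha$ is an integer. We show that in every other case it is exactly $\lfloor 1/\alpha\rfloor$. The proof starts from the trigonometric parameterization of the Raney densities given by Forrester and Liu. On further ranges of the angle, the same formulas describe further sheets of the trinomial equation for the Stieltjes transform, for any real exponent $p$. From these sheets we deduce that the Raney densities $W_{p,1},\dots,W_{p,n}$ form a Chebyshev system when $n<p$. As applications we prove Simon's conjecture on the kernel $1/(x^2+2xy\cos\pi\alpha+y^2)$, and we find the exact order for two-sided strictly stable processes and for the fractional heat kernel in every dimension. A separate argument gives the order for the two-parameter Wright function.
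\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<1$. The one-sided stable densities $g_\alpha(t,x)$, $t,x>0$, are specified by
\begin{equation}\label{def}
\int_0^\infty e^{-\lambda x}g_\alpha(t,x)\,dx=e^{-t\lambda^\alpha},\qquad \lambda\ge0 .
\end{equation}
A kernel $\mathcal K$ on a product of two intervals is totally positive of order $n$, written TP$_n$, if
\begin{equation}\label{TP}
\det[\mathcal K(x_i,y_j)]_{i,j=1}^m\ge0,\qquad x_1<\dots<x_m,\quad y_1<\dots<y_m,
\end{equation}
for all $m\le n$. We call these determinants the minors of size $m$. Strict positivity of the minors of $g_\alpha$ of size $n$ implies that a nontrivial linear combination of the densities at $n$ different times vanishes at no more than $n-1$ points.

For $\alpha=1/2$ one has $g_\alpha(t,x)=t(4\pi x^3)^{-1/2}e^{-t^2/4x}$. The minors then reduce to generalized Vandermonde determinants, and all of them are positive. Karlin \cite{Ka68} observed that $g_\alpha$ is totally positive of all orders whenever $1/\alpha$ is an integer, and asked what remains of this property for other $\alpha$ (see the account in \cite{Si14}). By scaling, this is a question about a translation kernel. Schoenberg's theorem \cite{Sc51} describes the translation kernels of infinite order through their Laplace transforms, but no such description is available for a given finite order.

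The closest earlier work is that of Simon. He proved in \cite{Si11} that $g_\alpha$ is TP$_2$ if and only if $\alpha\le1/2$. In \cite{Si14} he studied the generalized Cauchy kernel
\begin{equation}\label{cauchy}
C_\alpha(x,y)=\frac1{x^2+2xy\cos\pi\alpha+y^2},\qquad x,y>0,
\end{equation}
which is TP$_n$ whenever $g_\alpha$ is, and showed that neither kernel can be TP$_n$ unless
\begin{equation}\label{cond}
\alpha\in\{1/2,1/3,\dots,1/n\}\qquad\text{or}\qquad\alpha<1/n .
\end{equation}
He conjectured that \eqref{cond} is also sufficient for $C_\alpha$. By expanding the minors over alternating sign matrices, he proved this under a stronger smallness condition on $\alpha$. For the stable kernel itself, we know of no earlier proof of TP$_3$ at any $\alpha$ with $1/\alpha\notin\mathbb N$.

We will show that \eqref{cond} is sufficient for both kernels and for every $n$. For $p\ge1$ put
\begin{equation}\label{Np}
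N(p)=\begin{cases}\infty,&p\in\mathbb N,\\ \lfloor p\rfloor,&p\notin\mathbb N.\end{cases}
\end{equation}
Say that a kernel has \emph{exact order} $N$ if all its minors of size at most $N$ are strictly positive and, when $N<\infty$, its minors of size $N+1$ take both signs. Our main result, Theorem \ref{main}, is that $g_\alpha$ has exact order $N(1/\alpha)$.

The method comes from random matrix theory. For $p>1$ and $0<r\le p$, the Raney numbers $\frac r{pk+r}\binom{pk+r}k$ are the moments of a probability density $W_{p,r}$ on $(0,K_p)$, where $K_p=p^p(p-1)^{1-p}$ \cite{Ml10,MPZ}. Building on \cite{Bi99,HM13,Ne14}, Forrester and Liu \cite{FL} computed this density for all real $p$ and $r$. Their idea is to solve
\begin{equation}\label{tri}
w^p-zw+z=0
\end{equation}
along the cut by taking $\varphi=\arg w$ as the parameter. The result \cite[Prop.~2.1]{FL} can be written
\begin{equation}\label{FL}
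W_{p,r}(x)=\frac{\Im w^r}{\pi x},\qquad w=\frac{\sin p\varphi}{\sin(p-1)\varphi}\,e^{i\varphi},\qquad x=\frac{w^p}{w-1},\qquad 0<\varphi<\frac\pi p .
\end{equation}
The same trigonometric function occurs in the integral formulas of Zolotarev and Kanter for $g_{1/p}$ \cite{Kan75,Zo86}, as was noted in \cite{De11}. We will see that the formula for $w$ in \eqref{FL} solves \eqref{tri}, with $z$ real, on one interval of angles for each positive integer $k<p$. Each of these intervals supplies one order of total positivity.

In Section \ref{S2} we construct the corresponding sheets of \eqref{tri} and use them to bound the number of zeros of a linear combination of Raney densities. In Section \ref{S3} the bound is carried over to the stable density, which settles Karlin's problem. Section \ref{S4} treats two-sided stable processes, the kernel \eqref{cauchy} and the fractional heat kernel. In Section \ref{S5} we use a different argument, which gives only weak inequalities, to find the order of the Wright kernels.

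\section{Parameterization beyond the first sheet}\label{S2}

\subsection{The arcs}
Fix a real $p>1$ and let $\mathbb H$ be the open upper half-plane. For $w\in\mathbb H$, equation \eqref{tri} reads $z=e^{\zeta(w)}$, where
\[
\zeta(w)=p\log w-\log(w-1)
\]
and both arguments lie in $(0,\pi)$. Let $k\ge1$ be an integer, and let us look for the points with $\Im\zeta(w)=(k-1)\pi$. The triangle with vertices $0,1,w$ must have angle $\varphi=\arg w$ at $0$ and exterior angle $p\varphi-(k-1)\pi$ at $1$. Such a triangle exists precisely when
\begin{equation}\label{Ik}
\frac{(k-1)\pi}{p-1}<\varphi<\frac{k\pi}p ,
\end{equation}
and the sine rule then gives
\begin{equation}\label{arc}
w=\frac{\sin p\varphi}{\sin(p-1)\varphi}\,e^{i\varphi},\qquad
z=(-1)^{k-1}\frac{|\sin p\varphi|^p}{\sin\varphi\,|\sin(p-1)\varphi|^{p-1}} .
\end{equation}
The case $k=1$ is \eqref{FL}. The interval \eqref{Ik} is nonempty if and only if $k<p$, and for these $k$ we denote by $\gamma_k\subset\mathbb H$ the arc \eqref{arc}. The regions between the arcs are described by the following statement.

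\begin{proposition}\label{conf}
The function $\zeta$ maps $\mathbb H$ conformally onto the slit strip
\[
\Sigma=\{-\pi<\Im\zeta<(p-1)\pi\}\setminus[\log K_p,\infty).
\]
Its inverse $\omega:\Sigma\to\mathbb H$ extends continuously, with real values, to both edges of the strip and to each side of the slit.
\end{proposition}

\begin{proof}
The variable $\log w$ ranges over a convex strip, and
\[
\frac{d\zeta}{d\log w}=p-1-\frac1{w-1}
\]
has positive imaginary part. Integration along segments shows that $\zeta$ is injective. Since $0<\arg w<\arg(w-1)<\pi$, we have $-\pi<\Im\zeta<(p-1)\pi$.

As $w$ tends to $0$, $1$ or $\infty$, we have $|\Re\zeta|\to\infty$. The boundary intervals $(-\infty,0)$ and $(0,1)$ are mapped onto the upper and lower edges of the strip. On $(1,\infty)$ the function $\zeta$ is real. It decreases from $+\infty$ to $\log K_p$, attained at $w=p/(p-1)$, and then increases to $+\infty$. The boundary of $\zeta(\mathbb H)$ therefore consists of the two edges and the slit, so $\zeta(\mathbb H)=\Sigma$. The last assertion is the boundary correspondence for conformal maps.
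\end{proof}

In particular, the point $w$ in \eqref{FL} is $\omega(\log x)$.

\subsection{The sheets}
Fix an integer $n$ with $1\le n<p$. For $z\in\mathbb H$ and $1\le k\le n$, define
\begin{equation}\label{wk}
w_k(z)=\begin{cases}
\omega\big(\log z+(k-2)\pi i\big),&k\text{ even},\\[3pt]
\overline{\omega\big(\,\overline{\log z}+(k-1)\pi i\big)},&k\text{ odd}.
\end{cases}
\end{equation}
In both cases $\omega$ is evaluated in the strip $(k-2)\pi<\Im\zeta<(k-1)\pi$, which lies in $\Sigma$. Thus $w_k$ is holomorphic in $\mathbb H$, and $|w_k|^p=|z|\,|w_k-1|$. This relation shows that $w_k\to0$ as $z\to0$ and that
\begin{equation}\label{growth}
w_k(z)=O(|z|^{1/(p-1)}),\qquad z\to\infty .
\end{equation}
By Proposition \ref{conf}, $w_k$ extends continuously to $\mathbb H\cup\mathbb R$. For real $z$ we always mean these boundary values.

Put $\Delta_1=(0,K_p)$, and $\Delta_k=\{x\in\mathbb R:(-1)^{k-1}x>0\}$ for $k\ge2$. If $x\in\Delta_k$, then $\omega(\log|x|+(k-1)\pi i)$ is a point of $\gamma_k$. By \eqref{wk}, $w_k(x)$ is this point or its conjugate, and for $k<n$, $w_{k+1}(x)$ is the other of the two. Hence
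\begin{equation}\label{glue}
\Im w_k\ne0\ \text{ on }\Delta_k\quad(k\le n),\qquad
w_{k+1}=\overline{w_k}\ \text{ on }\Delta_k\quad(k<n).
\end{equation}
Also, $w_1$ is real on $(-\infty,0)$, and $w_1,w_2$ are real on $[K_p,\infty)$. Group the branches as $(w_1,w_2),(w_3,w_4),\dots$ for $x>0$, and as $w_1,(w_2,w_3),\dots$ for $x<0$. We see that
\begin{equation}\label{conj}
\{w_1(x),\dots,w_k(x)\}\text{ is invariant under conjugation if }(-1)^kx>0,
\end{equation}
the points being counted with multiplicity.

\subsection{Counting zeros}
The structure \eqref{glue}, \eqref{conj} lets us pass zeros from one cut to the next.

\begin{proposition}\label{cheb}
Let $p>1$ be real and let $1\le n<p$ be an integer. A nontrivial real linear combination of $W_{p,1},\dots,W_{p,n}$ has at most $n-1$ zeros in $(0,K_p)$, counted with multiplicity.
\end{proposition}

\begin{proof}
By \eqref{FL} the combination equals $\Im P(\omega(\log x))/(\pi x)$, where $P$ is a nonconstant real polynomial of degree at most $n$. Decreasing $n$ if necessary, we may suppose that $\deg P=n$. The case $n=1$ is clear, so let $n\ge2$.

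For $2\le k\le n$ introduce the divided difference
\[
F_k(z)=P[w_1(z),\dots,w_k(z)],
\]
and let $F_{n+1}$ be the leading coefficient of $P$. This constant is the divided difference of $P$ at any $n+1$ points. The function $F_k$ is a real symmetric polynomial of degree $n-k+1$ in $w_1,\dots,w_k$. It is therefore holomorphic in $\mathbb H$ and continuous on $\mathbb H\cup\mathbb R$, and \eqref{growth} gives
\begin{equation}\label{theta}
F_k(z)=O(|z|^\theta),\qquad z\to\infty,\qquad\theta=\frac{n-1}{p-1}<1 .
\end{equation}
By \eqref{conj}, $F_k$ is real on the half-line $-\Delta_k$, and so extends analytically across it by reflection. On $\Delta_k$ it is the collection $\{w_1,\dots,w_{k-1}\}$ that is invariant under conjugation. The recurrence for divided differences and \eqref{glue} then give, on $\Delta_k$,
\begin{equation}\label{jump}
\Im F_k=\frac{P[w_1,\dots,w_{k-1},w_k]-P[w_1,\dots,w_{k-1},\overline{w_k}]}{2i}=(\Im w_k)\,F_{k+1}.
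\end{equation}

We claim that for $2\le k\le n+1$, the function $F_k$ has at most $n+1-k$ zeros on $-\Delta_k$, counted with multiplicity. This is true for $k=n+1$. Let $2\le k\le n$, and suppose it is true for $k+1$. Since $-\Delta_{k+1}=\Delta_k$, there is a nonzero real polynomial $q$ of degree at most $n-k$ with $qF_{k+1}\ge0$ on $\Delta_k$. Equality holds at only finitely many points.

Suppose that $F_k$ had $n+2-k$ zeros on $-\Delta_k$, and let $\Pi$ be the monic polynomial with these zeros. Then $qF_k/\Pi$ is holomorphic in $\mathbb H$, continuous on $\mathbb H\cup\mathbb R$, and $O(|z|^{\theta-2})$ at infinity. By Cauchy's theorem its integral over $\mathbb R$ vanishes. Taking imaginary parts and using \eqref{jump}, we obtain
\[
\int_{\Delta_k}q(x)F_{k+1}(x)\,\frac{\Im w_k(x)}{\Pi(x)}\,dx=0 .
\]
This is impossible, because $\Im w_k/\Pi$ is continuous and has no zero on $\Delta_k$. The claim follows by downward induction.

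On $(0,K_p)\subset-\Delta_2$ we have $w_2=\overline{w_1}=\omega(\log x)$, so that $\Im P(w_2)=(\Im w_2)F_2$. The case $k=2$ of the claim completes the proof.
\end{proof}

\begin{remark}
Passing sign changes along a chain of cuts by means of orthogonality relations is the standard argument for Nikishin systems \cite{NS91}. For integer $p$, a Nikishin structure attached to trinomial equations is known from the theory of higher-order three-term recurrences \cite{AKS09}. For irrational $p$, equation \eqref{tri} is not algebraic. The role of \eqref{arc} is to show that the part of the chain we need still exists.
\end{remark}

\section{Karlin's problem}\label{S3}

Put $p=1/\alpha$, and write $\widehat f(s)=\int_{\mathbb R}e^{-su}f(u)\,du$. Let $f_p(u)=e^ug_\alpha(1,e^u)$, the density of the logarithm of a one-sided stable variable. Scaling in \eqref{def} shows that
\begin{equation}\label{transl}
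g_\alpha(t,x)=x^{-1}f_p(\log x-p\log t).
\end{equation}
We use two classical formulas \cite{Po46,Zo86}:
\begin{gather}
\widehat{f_p}(s)=M_p(s):=\frac{\Gamma(1+ps)}{\Gamma(1+s)},\qquad\Re s>-1/p,\label{mellin}\\
f_p(u)=\frac1\pi\sum_{k=1}^\infty(-1)^{k-1}\frac{\Gamma(1+k/p)}{k!}\,\sin\frac{k\pi}p\;e^{-ku/p}.\label{series}
\end{gather}

By the minors and the order of a function $f$ on $\mathbb R$ we mean those of the kernel $f(x-y)$. The order is unchanged by translating, dilating or reflecting the variable, and by multiplying $f$ by an exponential. We also recall the composition formula
\begin{equation}\label{comp}
\det\Big[\int\mathcal K(x_i,v)\mathcal L(v,y_j)\,dv\Big]
=\int_{v_1<\dots<v_m}\det[\mathcal K(x_i,v_l)]\,\det[\mathcal L(v_l,y_j)]\,d^mv .
\end{equation}
It shows that convolution preserves weak and strict positivity of the minors of a given size.

\subsection{From Raney densities to derivatives of the stable density}
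For $s>0$, integrate by parts in \eqref{FL} and use $w$ as the variable. The contour becomes the loop formed by $\gamma_1$ and its conjugate, which starts at $0$ and encircles $1$ in the positive direction. The loop form of Euler's beta integral gives the known formula \cite{MPZ}
\begin{equation}\label{raneymellin}
\begin{split}
\int_0^{K_p}x^sW_{p,r}(x)\,dx&=\frac r{2\pi i s}\oint w^{ps+r-1}(w-1)^{-s}\,dw\\
&=\frac{r\,\Gamma(ps+r)}{\Gamma(s+1)\,\Gamma((p-1)s+r+1)} .
\end{split}
\end{equation}
The equality of the outer terms extends to $\Re s>-r/p$ by analyticity.

Fix an integer $n$ with $1\le n<p$. Extend $W_{p,r}$ by zero beyond $K_p$, and put
\[
v_r(u)=e^{-u}W_{p,r}(e^{-u}),\qquad
h(u)=\frac1{p-1}\exp\Big(-\frac{(n+1)u}{p-1}-e^{-u/(p-1)}\Big).
\]
Then $\widehat{v_r}$ is given by \eqref{raneymellin}, and $\widehat h(s)=\Gamma((p-1)s+n+1)$. For $r=1,\dots,n$ it follows that
\[
\widehat h\,\widehat{v_r}=Q_rM_p,\qquad Q_r(s)=r\,(ps+1)_{r-1}\,\big((p-1)s+r+1\big)_{n-r},
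\]
where $(a)_j=a(a+1)\cdots(a+j-1)$. Each $Q_r$ is a real polynomial of degree $n-1$. Since $M_p$ decays exponentially on the imaginary axis, Fourier inversion yields
\begin{equation}\label{key}
Q_r(D)f_p=h*v_r,\qquad r=1,\dots,n,\qquad D=\frac d{du}.
\end{equation}
For $n=1$ this is the known factorization of a one-sided stable variable into a free stable variable and a power of a gamma variable; see \cite{HSW20}.

\begin{proposition}\label{deriv}
If $1\le n<p$, then a nontrivial real linear combination of $f_p,f_p',\dots,f_p^{(n-1)}$ has at most $n-1$ real zeros.
\end{proposition}

\begin{proof}
By Proposition \ref{cheb}, $v_1,\dots,v_n$ are linearly independent. Hence so are $Q_1,\dots,Q_n$, which therefore form a basis of the polynomials of degree less than $n$. By \eqref{key} the given combination equals $h*v$, where $v$ is a nontrivial combination of $v_1,\dots,v_n$. The function $v$ is bounded and continuous, and by Proposition \ref{cheb} it changes sign at most $n-1$ times. With $\tau=e^{-u/(p-1)}$ we have
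\[
(h*v)(u)=\tau^{n+1}\int_0^\infty e^{-\tau\eta}\,\eta^n\,v\big((p-1)\log\eta\big)\,d\eta .
\]
By Laguerre's rule of signs, the Laplace transform of a nonzero function has no more zeros in $\tau>0$ than the function has sign changes. Indeed, multiplying the transform by $e^{\tau\eta_0}$ and differentiating removes a sign change at $\eta_0$, and by Rolle's theorem loses at most one zero.
\end{proof}

\subsection{From derivatives to minors}
Two elementary lemmas finish the argument. The first is a form of the classical Wronskian test for total positivity \cite[Ch.~2]{Ka68}.

\begin{lemma}\label{wron}
Let $f$ be smooth. Suppose that for each $m\le n$, every nontrivial real combination of $f,\dots,f^{(m-1)}$ has at most $m-1$ real zeros. Then for each $m\le n$ the minors of $f$ of size $m$ are nonzero and all have the same sign.
\end{lemma}

\begin{proof}
Fix $y_1<\dots<y_m$. For $l\le m$, the Wronskian of $f(\cdot-y_1),\dots,f(\cdot-y_l)$ at $x$ is $\det[f^{(i-1)}(x-y_j)]_{i,j=1}^l$. It is nonzero, since otherwise a nontrivial combination of $f,\dots,f^{(l-1)}$ would vanish at the $l$ points $x-y_j$.

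P\'olya's criterion \cite{Po22} states that if all initial Wronskians of $m$ smooth functions are free of zeros on an interval, then a nontrivial combination of these functions has at most $m-1$ zeros there. Thus no minor of size $m$ vanishes. The set of ordered arguments in \eqref{TP} is connected, so the sign is constant.
\end{proof}

The second lemma reads off signs from the tail of $f$.

\begin{lemma}\label{tail}
Suppose that $f(u)=\sum_{k=1}^mc_ke^{-a_ku}+o(e^{-a_mu})$ as $u\to+\infty$, where $a_1<\dots<a_m$ and all $c_k\ne0$. Then some minor of $f$ of size $m$ has the sign of $\prod_{k=1}^m(-1)^{k-1}c_k$.

In particular, let $p>1$ be a noninteger, and suppose that $f$ has an asymptotic expansion
\begin{equation}\label{sine}
f(u)\sim\sum_{k\ge1}(-1)^{k-1}d_k\sin\frac{k\pi}p\;e^{-k\sigma u},\qquad u\to+\infty,
\end{equation}
with $\sigma>0$ and all $d_k>0$. Then $f$ has a positive minor of each size $m\le\lfloor p\rfloor$, and a negative minor of size $\lfloor p\rfloor+1$.
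\end{lemma}

\begin{proof}
Fix increasing $x_i$ and $y_j$. Put $A=[e^{-a_kx_i}]_{i,k}$, $B=[e^{a_ky_j}]_{k,j}$ and $C(u)=\operatorname{diag}(c_ke^{-a_ku})$. The generalized Vandermonde determinants $\det A$ and $\det B$ have signs $(-1)^{m(m-1)/2}$ and $+1$. Moreover,
\[
[f(u+x_i-y_j)]_{i,j}=A\big(C(u)+o(e^{-a_mu})\big)B=A\,C(u)\,\big(I+o(1)\big)\,B .
\]
This proves the first assertion. For the second, note that $\sin(k\pi/p)$ is positive for $k\le\lfloor p\rfloor$. It is negative for $k=\lfloor p\rfloor+1$, because then $p<k<2p$.
\end{proof}

\begin{remark}\label{pos}
If $f$ tends to zero at $\pm\infty$ and $f(u_0)>0$ for some $u_0$, then $f$ has positive minors of every size. To see this, take $x_i=y_i+u_0$ with the $y_i$ far apart.
\end{remark}

We can now answer Karlin's question.

\begin{theorem}\label{main}
For every $0<\alpha<1$, the kernel $g_\alpha(t,x)$ on $(0,\infty)^2$ has exact order $N(1/\alpha)$. In particular, for $n\ge2$ it is \textup{TP}$_n$ if and only if \eqref{cond} holds.
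\end{theorem}

\begin{proof}
By \eqref{transl} it suffices to treat $f_p$. If $p$ is an integer we use Karlin's argument. Gauss's multiplication formula shows that $M_p(s)$ is a constant multiple of $p^{ps}\prod_{j=1}^{p-1}\Gamma(s+j/p)$. Up to a translation and a positive factor, $f_p$ is then the convolution of the functions $\exp(-ju/p-e^{-u})$. Their minors are positive multiples of positive generalized Vandermonde determinants, and \eqref{comp} applies.

Now let $p\notin\mathbb N$ and $n=\lfloor p\rfloor$, so that $n<p$. By Proposition \ref{deriv} and Lemma \ref{wron}, the minors of each size $m\le n$ are nonzero and of one sign. By \eqref{series} and Lemma \ref{tail} that sign is positive, and some minor of size $n+1$ is negative. By Remark \ref{pos} another minor of size $n+1$ is positive.
\end{proof}

\begin{remark}
The hypothesis $n<p$ was used twice in Section \ref{S2}: for the existence of the arc $\gamma_n$, and for the bound $\theta<1$ in \eqref{theta}. It is sharp for noninteger $p$. Define $W_{p,r}$ by \eqref{FL} also for $r>p$. If Proposition \ref{cheb} held for $n=\lfloor p\rfloor+1$, the argument above would give all minors of that size the same sign, contrary to Theorem \ref{main}.
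\end{remark}

\section{Some related kernels}\label{S4}

\subsection{Two-sided stable processes}
Let $X_t$ be a strictly stable L\'evy process of index $0<\alpha\le2$ with $\rho=\mathbb P(X_1>0)\in(0,1)$. Necessarily $\alpha\rho\le1$. After a change of scale,
\[
\mathbb E\,e^{i\xi X_t}=\exp\big(-t|\xi|^\alpha e^{-i\pi\alpha(\rho-1/2)\operatorname{sgn}\xi}\big).
\]
Let $g_{\alpha,\rho}(t,x)$ be the density of $X_t$, and put $f(u)=e^ug_{\alpha,\rho}(1,e^u)$. For $x>0$ we have $g_{\alpha,\rho}(t,x)=x^{-1}f(\log x-\alpha^{-1}\log t)$. From \cite[Ch.~2]{Zo86} we take the Mellin transform
\begin{equation}\label{zol}
\widehat f(s)=\rho\,\frac{\Gamma(1-s)\,\Gamma(1+s/\alpha)}{\Gamma(1-\rho s)\,\Gamma(1+\rho s)}
=\rho\,M_{1/\rho}(-\rho s)\,M_{1/(\alpha\rho)}(\rho s),\qquad\Re s=0,
\end{equation}
and the asymptotic expansions
\begin{align*}
f(u)&\sim\frac1\pi\sum_{k\ge1}(-1)^{k-1}\frac{\Gamma(1+k\alpha)}{k!}\,\sin(k\pi\alpha\rho)\,e^{-k\alpha u},\\
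f(-u)&\sim\frac1\pi\sum_{k\ge1}(-1)^{k-1}\frac{\Gamma(1+k/\alpha)}{k!}\,\sin(k\pi\rho)\,e^{-ku},\qquad u\to+\infty .
\end{align*}

\begin{corollary}\label{two}
The kernel $g_{\alpha,\rho}(t,x)$ on $(0,\infty)^2$ has exact order
\[
N=\min\big\{N(1/\rho),\,N(1/(\alpha\rho))\big\}.
\]
\end{corollary}

\begin{proof}
By \eqref{zol}, $f$ is a positive multiple of the convolution of $f_{1/\rho}(-u/\rho)$ and $f_{1/(\alpha\rho)}(u/\rho)$. The second factor is omitted when $\alpha\rho=1$, since $M_1=1$. Theorem \ref{main} and \eqref{comp} show that all minors of size at most $N$ are positive. Both expansions above have the form \eqref{sine}. If $N<\infty$, Lemma \ref{tail} applied to one of them gives a negative minor of size $N+1$, and Remark \ref{pos} gives a positive one.
\end{proof}

The negative half-line is covered by replacing $\rho$ with $1-\rho$.

\subsection{The generalized Cauchy kernel}
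For index $1$ the process is a Cauchy process with drift, and
\[
g_{1,\rho}(t,x)=\frac{t\sin\pi\rho}{\pi\,(t^2+2tx\cos\pi\rho+x^2)} .
\]
Up to a positive factor depending only on $t$, this is the kernel $C_\rho$ of \eqref{cauchy}. Corollary \ref{two} therefore proves the conjecture of \cite{Si14}, with strict inequalities.

\begin{corollary}
For every $0<\alpha<1$, the kernel $C_\alpha$ has exact order $N(1/\alpha)$. In particular, if $\alpha\le1/n$ then
\[
\det\Big[\frac1{x_i^2+2x_iy_j\cos\pi\alpha+y_j^2}\Big]_{i,j=1}^n>0
\]
for all $0<x_1<\dots<x_n$ and $0<y_1<\dots<y_n$.
\end{corollary}

As explained in \cite{Si14}, this is the Izergin--Korepin determinant of the six-vertex model, at parameter values for which the vertex weights are complex.

\subsection{The fractional heat kernel}
For $0<\alpha<1$, the heat kernel of $(-\Delta)^\alpha$ on $\mathbb R^d$, at distance $r$ from the source, is
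\begin{equation}\label{sub}
H(t,r)=\int_0^\infty g_\alpha(t,y)\,(4\pi y)^{-d/2}e^{-r^2/4y}\,dy .
\end{equation}

\begin{corollary}
In every dimension $d\ge1$, the kernel $H(t,r)$ on $(0,\infty)^2$ has exact order $N(1/\alpha)$.
\end{corollary}

\begin{proof}
All minors of $e^{-r^2/4y}$ in the variables $(y,r)$ are positive. Theorem \ref{main} and \eqref{comp} thus give positivity up to size $N(1/\alpha)$.

By scaling, $H(t,r)=r^{-d}f(\log r-\frac1{2\alpha}\log t)$ with $f(u)=e^{du}H(1,e^u)$. By \eqref{series} and the boundedness of $g_\alpha(1,\cdot)$, the remainder after $m$ terms of the series for $g_\alpha(1,y)$ is $O(y^{-1-(m+1)\alpha})$, uniformly in $y>0$. Substitution in \eqref{sub} shows that $f$ has an expansion \eqref{sine} with $p=1/\alpha$ and $\sigma=2\alpha$. If $1/\alpha\notin\mathbb N$, Lemma \ref{tail} and Remark \ref{pos} give minors of both signs at the next size.
\end{proof}

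\section{A further class of kernels}\label{S5}

For $0<\alpha<1$ and $\beta\ge0$, consider the Wright function and its Mellin transform (see e.g.~\cite{FS24}),
\begin{equation}\label{wright}
\phi_{\alpha,\beta}(x)=\sum_{k=0}^\infty\frac{(-x)^k}{k!\,\Gamma(\beta-\alpha k)},\qquad
\int_0^\infty x^{s-1}\phi_{\alpha,\beta}(x)\,dx=\frac{\Gamma(s)}{\Gamma(\beta+\alpha s)},
\end{equation}
where $\Re s>0$. The stable density is the case $\beta=0$, since $xg_\alpha(1,x)=\phi_{\alpha,0}(x^{-\alpha})$. Log-concavity properties of this family, which correspond to order two, were studied by Ferreira and Simon \cite{FS24}.

For general $\beta$, the method of Section \ref{S3} leads to nonintegral powers of $w$, and the divided differences no longer terminate. We work instead with the poles and zeros of the Mellin transform. The integration by parts in the next proof extends the one used at order two in \cite{BMP63}.

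\begin{proposition}\label{poles}
Let $\varepsilon>0$ and $J\ge n-1$. Let $a_1,\dots,a_J$, $b_1,\dots,b_L$ and $c_1,\dots,c_L$ be positive, with $a_j\le c_l\le b_l$ for all $j\le n-1$ and all $l$. Then the function $f$ with
\begin{equation}\label{rat}
\widehat f(s)=e^{\varepsilon s^2}\prod_{j=1}^J\frac1{s+a_j}\prod_{l=1}^L\frac{s+b_l}{s+c_l},\qquad\Re s=0,
\end{equation}
is \textup{TP}$_n$.
\end{proposition}

\begin{proof}
The hypothesis persists when $n$ is decreased, so it suffices to treat minors of size $n$. Put $A_0=1$ and $A_k=(D+a_1)\cdots(D+a_k)$. Let $\Psi$ be a smooth antisymmetric function on $\mathbb R^n$ which is bounded together with each derivative. For $\mathbf k\in\{0,\dots,n-1\}^n$, call $\Psi$ \emph{$\mathbf k$-positive} if applying $A_{k_i}$ in the variable $x_i$, for every $i$, gives a function which is nonnegative on $x_1\le\dots\le x_n$.

Suppose that $k_i\ge1$, and that either $i=1$ or $k_{i-1}=k_i-1$. Then $\mathbf k$-positivity is retained when $k_i$ is lowered by one. Indeed, the lowered function multiplied by $e^{a_{k_i}x_i}$ is nondecreasing in $x_i$ on the ordered region. It vanishes at $x_i=x_{i-1}$ by antisymmetry, or at $x_1=-\infty$ if $i=1$. With $\delta=(0,1,\dots,n-1)$, this rule has three consequences.
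\begin{enumerate}
\item[(a)] $(n-1,\dots,n-1)$-positivity implies $\delta$-positivity. Lower the entries $1,\dots,n-1$ in turn, then the entries $1,\dots,n-2$, and so on.
\item[(b)] For $1\le j\le i\le n$, $\delta$-positivity implies $\delta^{j,i}$-positivity, where $\delta^{j,i}$ is $\delta$ with the entries $j+1,\dots,i$ lowered by one. Lower them from right to left.
\item[(c)] $\delta$-positivity implies $(0,\dots,0)$-positivity. Lower the entries $n,\dots,2$ in turn, then the entries $n,\dots,3$, and so on.
\end{enumerate}

For $c>0$ with $c\ge a_1,\dots,a_{n-1}$, let $R_cg(x)=\int_{-\infty}^xe^{-c(x-v)}g(v)\,dv$. Let $\mathcal R_c$ be the sum of the operators $R_c$ acting in each of the $n$ variables. It preserves antisymmetry, and we claim that it preserves $\delta$-positivity.

Let $\Psi$ be $\delta$-positive and fix $x_1\le\dots\le x_n$. Define linear functionals by $\lambda_jg=(A_{j-1}g)(x_j)$ and $\Lambda_jg=(R_cA_{j-1}g)(x_j)$. Write $\langle\mu_1,\dots,\mu_n\rangle$ for the result of applying the functional $\mu_m$ to the $m$-th variable of $\Psi$, for every $m$. This bracket is alternating. Fix $i$, and for $1\le j\le i$ put
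\[
T_j=\langle\lambda_1,\dots,\lambda_{j-1},\Lambda_j,\lambda_j,\dots,\lambda_{i-1},\lambda_{i+1},\dots,\lambda_n\rangle .
\]
The contribution of the $i$-th summand of $\mathcal R_c$ is $T_i$, so it suffices to show that $T_i\ge0$. Since $R_c(D+a)=1-(c-a)R_c$, for $j\ge2$ we have
\begin{multline*}
\Lambda_jg=\int_{x_{j-1}}^{x_j}e^{-c(x_j-v)}(A_{j-1}g)(v)\,dv\\
+e^{-c(x_j-x_{j-1})}\big(\lambda_{j-1}g-(c-a_{j-1})\Lambda_{j-1}g\big).
\end{multline*}
For $j=1$ only the integral is present, with $x_0=-\infty$. Insert this in $T_j$. The integral gives a nonnegative contribution by (b). The term with $\lambda_{j-1}$ vanishes because a functional is repeated. In the last term we exchange two adjacent entries. Thus $T_1\ge0$ and
\[
T_j\ge e^{-c(x_j-x_{j-1})}(c-a_{j-1})\,T_{j-1},\qquad 2\le j\le i,
\]
which proves the claim.

Let $f_0$ be given by \eqref{rat} with the last product omitted. Then $A_{n-1}f_0$ is the convolution of a Gaussian with one-sided exponentials, and so is totally positive of all orders \cite{Sc51}. By (a), $\Psi_0(x)=\det[f_0(x_i-y_j)]_{i,j=1}^n$ is $\delta$-positive whenever $y_1<\dots<y_n$. The identity $(s+b)/(s+c)=\exp\int_c^b(s+t)^{-1}dt$ gives
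\[
\det[f(x_i-y_j)]_{i,j=1}^n=\exp\Big(\sum_{l=1}^L\int_{c_l}^{b_l}\mathcal R_t\,dt\Big)\Psi_0(x).
\]
The exponential series converges uniformly together with each derivative, and all its terms are $\delta$-positive. By (c) the determinant is nonnegative.
\end{proof}

Now put
\[
N(\alpha,\beta)=\begin{cases}
\lfloor\beta/\alpha\rfloor+1,&\beta/\alpha\notin\mathbb Z,\\
\beta/\alpha+N(1/\alpha),&\beta/\alpha\in\mathbb Z.
\end{cases}
\]

\begin{corollary}\label{wr}
Let $0<\alpha<1$ and $\beta\ge0$. The kernel $\phi_{\alpha,\beta}(y/x)$ on $(0,\infty)^2$ is \textup{TP}$_n$ if and only if $n\le N(\alpha,\beta)$.
\end{corollary}

\begin{proof}
Write $N=N(\alpha,\beta)$ and $f(u)=e^{-u}\phi_{\alpha,\beta}(e^{-u})$, so that
\[
\widehat f(s)=\frac{\Gamma(s+1)}{\Gamma(\beta+\alpha+\alpha s)} .
\]
Before cancellation, the poles are at $s=-1-k$ and the zeros are at $s=-1-t_j$, where $k,j\ge0$ are integers and $t_j=(\beta+j)/\alpha$. Order them by modulus. Up to and including the point $-1-t_j$, the number of poles minus the number of zeros is $\lfloor t_j\rfloor-j$. This excess is unaffected by cancellation, and it is nondecreasing in $j$ because $1/\alpha>1$.

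If $N=\infty$, no zero survives the cancellation. Otherwise the first surviving zero has $j=0$ when $\beta/\alpha\notin\mathbb Z$, and $j=1$ when $\beta/\alpha\in\mathbb Z$. In both cases the excess there is $N-1$. So the $l$-th surviving zero is preceded by at least $l+N-1$ surviving poles.

Let $n\le N$. Use the first $n-1$ surviving poles as $-a_1,\dots,-a_{n-1}$. Pair the $l$-th surviving zero $-b_l$ with the $(l+n-1)$-th surviving pole $-c_l$, and use any unpaired poles as further points $-a_j$. By the Weierstrass product for the gamma function, $e^{\varepsilon s^2}\widehat f(s)$ is a pointwise limit of functions \eqref{rat} multiplied by factors $Ce^{\kappa s}$, with $C>0$ and $\kappa$ real. On the imaginary axis these functions are bounded in modulus by a fixed multiple of $e^{-\varepsilon|s|^2}$, since $c_l\le b_l$. Their inverse transforms therefore converge pointwise. By Proposition \ref{poles}, the convolution of $f$ with any Gaussian is TP$_n$. Letting $\varepsilon\to0$ shows that $f$ is TP$_n$.

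Conversely, let $N<\infty$, and examine the nonzero coefficients of the series in \eqref{wright}. If $\beta/\alpha\notin\mathbb Z$, then $\Gamma(\beta-\alpha k)$ is positive for $k\le N-1$ and negative for $k=N$. If $\beta=m\alpha$ with $m\in\mathbb Z$, the term $k=m$ is absent, and $\Gamma(\beta-\alpha k)$ is positive for $k<m$, negative for $m<k\le N$, and positive for $k=N+1$. In both cases the first $N$ nonzero coefficients alternate in sign, starting with a positive one, and the next coefficient breaks the alternation. By Lemma \ref{tail}, some minor of size $N+1$ is negative.
\end{proof}

\begin{remark}
The case $\beta=0$ gives a second proof of the weak inequalities in Theorem \ref{main}. The strict inequalities rest on Proposition \ref{cheb}.
\end{remark}

\begin{remark}
At $\alpha=1$ and $\beta>0$, the Mellin transform in \eqref{wright} is that of $(1-x)_+^{\beta-1}/\Gamma(\beta)$. The condition $n\le N(1,\beta)$ says that $\beta$ is an integer or $\beta\ge n-1$, which is Karlin's condition for truncated powers \cite{Ka64}. His critical exponent and the threshold $\alpha=1/n$ for stable laws are thus two boundary cases of one formula.
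\end{remark}

\begin{thebibliography}{99}

\bibitem{AKS09} A.I.~Aptekarev, V.A.~Kalyagin and E.B.~Saff, \emph{Higher-order three-term recurrences and asymptotics of multiple orthogonal polynomials}, Constr. Approx. \textbf{30} (2009), 175--223.

\bibitem{BMP63} R.E.~Barlow, A.W.~Marshall and F.~Proschan, \emph{Properties of probability distributions with monotone hazard rate}, Ann. Math. Statist. \textbf{34} (1963), 375--389.

\bibitem{Bi99} P.~Biane, appendix to H.~Bercovici and V.~Pata, \emph{Stable laws and domains of attraction in free probability theory}, Ann. of Math. \textbf{149} (1999), 1023--1060.

\bibitem{De11} N.~Demni, \emph{Kanter random variable and positive free stable distributions}, Electron. Commun. Probab. \textbf{16} (2011), 137--149.

\bibitem{FS24} R.A.C.~Ferreira and T.~Simon, \emph{On the log-concavity of the Wright function}, Constr. Approx. \textbf{60} (2024), 309--338.

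\bibitem{FL} P.J.~Forrester and D.-Z.~Liu, \emph{Raney distributions and random matrix theory}, J. Stat. Phys. \textbf{158} (2015), 1051--1082.

\bibitem{HM13} U.~Haagerup and S.~M\"oller, \emph{The law of large numbers for the free multiplicative convolution}, in: Operator Algebra and Dynamics, Springer Proc. Math. Stat. \textbf{58} (2013), 157--186.

\bibitem{HSW20} T.~Hasebe, T.~Simon and M.~Wang, \emph{Some properties of the free stable distributions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 296--325.

\bibitem{Kan75} M.~Kanter, \emph{Stable densities under change of scale and total variation inequalities}, Ann. Probab. \textbf{3} (1975), 697--707.

\bibitem{Ka64} S.~Karlin, \emph{Total positivity, absorption probabilities and applications}, Trans. Amer. Math. Soc. \textbf{111} (1964), 33--107.

\bibitem{Ka68} S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

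\bibitem{Ml10} W.~M{\l}otkowski, \emph{Fuss--Catalan numbers in noncommutative probability}, Doc. Math. \textbf{15} (2010), 939--955.

\bibitem{MPZ} W.~M{\l}otkowski, K.A.~Penson and K.~\.Zyczkowski, \emph{Densities of the Raney distributions}, Doc. Math. \textbf{18} (2013), 1573--1596.

\bibitem{Ne14} T.~Neuschel, \emph{Plancherel--Rotach formulae for average characteristic polynomials of products of Ginibre random matrices and the Fuss--Catalan distribution}, Random Matrices Theory Appl. \textbf{3} (2014), 1450003.

\bibitem{NS91} E.M.~Nikishin and V.N.~Sorokin, \emph{Rational Approximations and Orthogonality}, Amer. Math. Soc., 1991.

\bibitem{Po46} H.~Pollard, \emph{The representation of $e^{-x^\lambda}$ as a Laplace integral}, Bull. Amer. Math. Soc. \textbf{52} (1946), 908--910.

\bibitem{Po22} G.~P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.

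\bibitem{Sc51} I.J.~Schoenberg, \emph{On P\'olya frequency functions. I}, J. Analyse Math. \textbf{1} (1951), 331--374.

\bibitem{Si11} T.~Simon, \emph{Multiplicative strong unimodality for positive stable laws}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2587--2595.

\bibitem{Si14} T.~Simon, \emph{Total positivity of a Cauchy kernel}, J. Approx. Theory \textbf{184} (2014), 238--258.

\bibitem{Zo86} V.M.~Zolotarev, \emph{One-dimensional Stable Distributions}, Amer. Math. Soc., 1986.

\end{thebibliography}

\end{document}
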